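\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\Tp}{\mathrm{Tp}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\vol}{\mathrm{vol}}
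\newcommand{\diag}{\mathrm{diag}}
\newcommand{\bs}{\backslash}
\newcommand{\lto}{\longrightarrow}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\bar}{\overline}
\renewcommand{\hat}{\widehat}
\newenvironment{psmatrix}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}
\allowdisplaybreaks

\begin{document}

\title[The Plancherel formula for affine $\Psi$-bundles via unfolding]{The Plancherel formula for a family of affine $\Psi$-bundles via unfolding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Plancherel theorem of Getz, Gu and Hsu for the Harish-Chandra space of a family of affine $\Psi$-bundles, over any local field of characteristic zero. A sequence of partial Fourier transforms links these bundles to a Whittaker model, and an elementary $L^2$ estimate shows that each transform preserves Harish-Chandra spaces. The argument also shows that one smoothness condition in the original definition of the space has to be dropped, and it determines the image when that condition is kept.
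\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Braverman and Kazhdan \cite{BK} proposed to study automorphic $L$-functions through Poisson summation formulae on spaces other than vector spaces. In \cite{GGH}, Getz, Gu and Hsu carry this out for a family of Hermitian line bundles that arises in work on triple product $L$-functions \cite{GGHL}. Their Fourier transform is defined spectrally, so the construction rests on a local Plancherel theorem \cite[Theorems 1.1 and 8.6]{GGH}. In this paper we give a shorter proof of that theorem. We do not revisit its global application.

\subsection{The setting of this paper}

Let $F$ be a local field of characteristic zero with a nontrivial additive character $\psi$. Fix $r\geq 3$ and put $n:=r-2$. Write $G_k:=\GL_k(F)$ and
\[
G:=G_r\times G_n,\qquad \bG:=G\times F^\times,\qquad
N:=\left\{\begin{psmatrix}I_n&z\\&I_2\end{psmatrix}\right\}<G_r .
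\]
Regard $F^n$ as a space of row vectors. The group $\bG$ acts on $X:=N\bs G_r\times(F^n-\{0\})$ by
\begin{equation}\label{action}
(x,v)\cdot(g,g',c):=\big(\diag(g',1,c^{-1})^{-1}xg,\ vg'\big).
\end{equation}
A section of the line bundle $\cH$ on $X$ is a function $f$ on $G_r\times(F^n-\{0\})$ such that
\[
f\left(\begin{psmatrix}I_n&z\\&I_2\end{psmatrix}x,v\right)=\bar\psi\left(vz\begin{psmatrix}1\\0\end{psmatrix}\right)f(x,v).
\]
In the notation of \cite{GGH}, $X$ is $X_\ell^\circ(F)$ with $h_\ell=I_2$. This is no restriction. For general $h_\ell$, the substitution
\[
f\longmapsto\Big((x,v)\mapsto f\big(\diag(I_n,h_\ell)^{-1}x,(v^t,0)h_\ell^\iota\big)\Big)
\]
carries the spaces and integrals of loc.~cit.~to those for $I_2$, up to powers of $|\det h_\ell|$.

Let $U_k<\cP_k<G_k$ be the upper unitriangular and mirabolic subgroups, so $\cP_k$ is the stabilizer of $e_k:=(0,\dots,0,1)$. On $U:=U_r\times U_n$ put
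\[
\theta(u,u'):=\psi\Big(\sum_i u_{i,i+1}-\sum_i u'_{i,i+1}\Big).
\]
We write $\Tp(\cdot)$ for the tempered dual and $d\mu$ for the Plancherel measure. For $\pi\otimes\chi\in\Tp(\bG)$ and $W$ in the $\theta$-Whittaker model $\cW(\pi)$, the local zeta integrals of \cite{GGH} are
\begin{equation}\label{zeta}
\begin{split}
Z(W,\chi)(g,e_ng')&:=\int_{U_n\bs\cP_n\times F^\times}W\big(\diag(pg',1,c^{-1})g,\,pg'\big)\frac{\chi(c)\,d_rp\,d^\times c}{|\det pg'|^{3/2}|c|^{n/2}},\\
Z(f,W,\chi)&:=\int_X f(x)Z(W,\chi)(x)\,dx .
\end{split}
\end{equation}
Here $dx$ is the product of invariant measures on $N\bs G_r$ and $F^n$. The sections $\bar{Z(W,\chi)}$ of $\cH$ form the fiber over $\pi\otimes\chi$ of a bundle $\cZ$ on $\Tp(\bG)$.

Let $K<G$ be a maximal compact subgroup and let $\fF$ be a finite set of $K$-types. The Harish-Chandra space $\cC(X,\cH)$ is defined in \S\ref{sec:X}, and the space $\cC(\Tp(\bG),\cZ)_\fF$ of Schwartz sections of $\cZ$ is defined in \S\ref{sec:main}. The subscript $\fF$ indicates vectors with $K$-types in $\fF$.

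\begin{thm}\label{main}
The formula
\[
\HP(f)(\pi\otimes\chi):=\sum_W Z(f,W,\chi)\,\bar{Z(W,\chi)},
\]
in which $W$ runs over an orthonormal basis of $\cW(\pi)$ adapted to the $K$-types, defines a $\CC$-linear topological isomorphism
\[
\HP:\cC(X,\cH)_\fF\overset{\sim}{\lto}\cC(\Tp(\bG),\cZ)_\fF .
\]
For compatible Haar measures its inverse is $T\mapsto\int_{\Tp(\bG)}T(\Pi)\,d\mu(\Pi)$.
\end{thm}

Other choices of measures change the two maps by positive constants, which we do not track.

One correction to \cite{GGH} is built into this statement. We ask that elements of $\cC(X,\cH)$ be smooth under $\bG$. The definition in \cite[\S5.2]{GGH} also asks for smoothness under the operators
\begin{equation}\label{Ly}
\mathsf{L}_yf(x,v):=f\left(\diag\left(I_n,\begin{psmatrix}1&y\\&1\end{psmatrix}\right)x,v\right),\qquad y\in F .
\end{equation}
This cuts out a subspace $\cC^\flat(X,\cH)$, and we determine its image as well.

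\begin{thm}\label{flat}
The map $\HP$ is a topological isomorphism from $\cC^\flat(X,\cH)_\fF$ onto the space $\cC^\flat(\Tp(\bG),\cZ)_\fF$ of \S\ref{ssec:flat}, which consists of the sections whose inverse Mellin transform in $\chi$ decreases rapidly at infinity. The latter is a proper subspace of $\cC(\Tp(\bG),\cZ)_\fF$ unless both are zero.
\end{thm}

Thus surjectivity fails if the definition in \cite{GGH} is read literally. Theorem \ref{main} is the form in which the result holds with the map, the target and the inverse unchanged.

\subsection{The method and earlier work}

The proof in \cite{GGH} bounds the oscillatory integral in \eqref{zeta} pointwise by an explicit function $\Xi_X$, and can afford no loss in the exponents (Proposition 6.6 and Lemmas 6.7 and 6.8 of loc.~cit.). It then establishes an inversion formula, and it obtains surjectivity from a density argument. We replace these three steps by a single statement, Theorem \ref{thm:unfold}: \textbf{unfolding identifies the Harish-Chandra space of $X$ with that of the Whittaker model of $\bG$.} The point is to measure decay in $L^2$. Unitarity then takes care of the exponents. It remains to see that a partial Fourier transform moves little mass from points of norm at most $t$ to points of norm greater than $t^C$, and here any $C$ will do. The function $\Xi_X$ enters only through a volume computation.

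Unfolding as an isometry of $L^2$-spaces is due to Sakellaridis and Venkatesh \cite[\S9.5]{SV}, and this is the closest antecedent of our method. Related computations occur in \cite[Lemma 4.4]{LM}, \cite[Proposition 4.3.1]{BP:GLn}, \cite[\S7]{GGH} and \cite{Mukherjee}. The effect of unfolding on Schwartz spaces in rank one is studied in \cite[\S8.1]{Sak}. What we add is its compatibility with Harish-Chandra spaces. The description of such spaces by $L^2$-norms is Bernstein's \cite{Bernstein:Planch}, and the exchange of smoothness for decay of $L^2$-tails is familiar from compactness criteria such as \cite{Pego}.

The theorem we need on the Whittaker side is not new in substance; see \cite{Delorme,vdB1,vdB2,Wallach}. In order to rely only on published results, in the normalization required here, we deduce it from harmonic analysis on the group, in the spirit of \cite[\S6.3]{SV} and \cite[\S2.14]{BP:GLn}. No result of \cite{GGH} is assumed. Two short convergence computations follow that paper, and are attributed where they occur.

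\subsection{Outline}

Notation is fixed in \S\ref{sec:prelim}, and the Whittaker case is treated in \S\ref{sec:Whitt}. In \S\ref{sec:X} we describe $\cC(X,\cH)$ by $L^2$-norms. The main step is \S\ref{sec:unfold}. In \S\ref{sec:zeta} we recognize the zeta integrals as the adjoint of unfolding, and in \S\ref{sec:main} we deduce Theorems \ref{main} and \ref{flat}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

We use $\ll$ and $\asymp$ in their usual sense, and $|\cdot|$ is the normalized absolute value of $F$. In this section $\Gamma$ is any finite product of groups $G_k$. We write $B$ for its upper triangular subgroup. Maximal compact subgroups are conjugate, so we work with the standard ones $K_k<G_k$ and their products $K$. For an algebraic subgroup $L\leq\Gamma$ put $\delta_L(l):=|\det(\mathrm{Ad}(l)|\mathrm{Lie}\,L)|$. Right translation is denoted by $\cR$.

When $F$ is Archimedean, $\mathfrak g$ is the real Lie algebra of the ambient group. When $F$ is non-Archimedean we put $U(\mathfrak g):=\CC$, and a function on $\Gamma$ or on a $\Gamma$-space is called \textbf{smooth} if it is fixed by a compact open subgroup $K'$. Our function spaces are then inductive limits over $K'$ of Fr\'echet spaces. In proofs we fix $K'$, and constants may depend on it.

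\subsection{Norms and log norms}

On $F^k$ we use the Euclidean norm if $F$ is Archimedean and the box norm otherwise. For $g\in\Gamma$ let $\norm g\geq1$ be the largest operator norm of a component of $g$ or $g^{-1}$. It is submultiplicative. For a closed subgroup $L$ put
\[
\norm g_L:=\min_{l\in L}\norm{lg},\qquad \sigma(g):=1+\log\norm g,\qquad \sigma_L(g):=1+\log\norm g_L .
\]

\subsection{$\Xi$-functions}

Let $\Xi_\Gamma$ be the Harish-Chandra function. For $h\in K_k\,\diag(t_1,\dots,t_k)K_k$ with $|t_1|\geq\dots\geq|t_k|$, put $\rho(h):=\prod_{i<j}|t_i/t_j|^{1/2}$. The following facts are standard \cite[Proposition 1.5.1]{BP:Ast}.

\begin{prop}\label{Xi}
Let $Q=MN_Q$ be a standard parabolic subgroup of $\Gamma$.
\begin{enumerate}[label=(\roman*)]
\item\label{Xi:low} One has $\Xi_{G_k}\gg\rho^{-1}$.
\item\label{Xi:L2} One has $\Xi_\Gamma\sigma^{-d}\in L^2(\Gamma)$ for large $d$.
\item\label{Xi:desc} Given $d$, there is a $d'$ such that $\delta_Q^{1/2}(m)\int_{N_Q}(\Xi_\Gamma\sigma^{-d'})(mu)\,du\ll(\Xi_M\sigma^{-d})(m)$ for $m\in M$.
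\item\label{Xi:ind} If $g\in N_Qm(g)K$ with $m(g)\in M$, then $\Xi_\Gamma(g)\asymp\int_K(\delta_Q^{1/2}\Xi_M)(m(kg))\,dk$. \qed
\end{enumerate}
\end{prop}

\subsection{Harish-Chandra spaces}

Let $L\leq\Gamma$ be an algebraic subgroup with a unitary character $\theta$. Write $\oint_{L\bs\Gamma}$ for the invariant integral of functions that transform on the left by $\delta_L$. The unitarily induced representation $L^2(L\bs\Gamma,\theta)$ consists of the functions with
\[
f(lg)=\delta_L^{1/2}(l)\theta(l)f(g),\qquad \norm f_2^2:=\oint_{L\bs\Gamma}|f|^2<\infty .
\]
We put $\langle f_1,f_2\rangle:=\oint f_1\bar{f_2}$ whenever this converges absolutely. The smooth vectors are the smooth functions all of whose right derivatives are square integrable. Let $\cC(L\bs\Gamma,\theta)$ be the space of smooth $f$ for which the seminorms
\[
\norm{\sigma_L^d\,\cR(u)f}_2\qquad(d\geq0,\ u\in U(\mathfrak g))
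\]
are finite.

Suppose that $\delta_L^{1/2}$ extends to a positive character $\eta$ of $\Gamma$. Then $\int\phi\,dx:=\oint\eta^2\phi$ defines a relatively invariant measure on $L\bs\Gamma$. The next lemma is a form of an argument in \cite{Bernstein:Planch}.

\begin{lem}\label{Sobolev}
Let $\Xi$ be a positive function on $L\bs\Gamma$ such that
\begin{enumerate}[label=(\alph*)]
\item $\Xi\sigma_L^{-d}\in L^2(dx)$ for some $d$, and
\item $\vol(x\Omega)\gg\Xi(x)^{-2}$ for some compact set $\Omega\subset\Gamma$.
\end{enumerate}
Then $\cC(L\bs\Gamma,\theta)$ and its topology are also defined by the seminorms $\sup\Xi^{-1}\sigma_L^d|\cR(u)(\eta^{-1}f)|$.
\end{lem}

\begin{proof}
Twisting by $\eta$ acts on $U(\mathfrak g)$ by an automorphism, so by (a) the new seminorms dominate the old ones. For the converse put $f_0:=\eta^{-1}f$. The Sobolev inequality on $\Gamma$, which is trivial in the non-Archimedean case, gives a compact set $\Omega'$ and finitely many $u_i$ such that
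\[
\sup_{g\in\Omega^{-1}}|f_0(x'g)|^2\ll\sum_i\int_{\Omega'}|\cR(u_i)f_0(x'g)|^2\,dg
\]
for all $x'$. If $x'\in x\Omega$, the left side is at least $|f_0(x)|^2$, and $\sigma_L(x'g)\asymp\sigma_L(x)$ for $g\in\Omega'$. Integration over $x'\in x\Omega$ yields
\[
\vol(x\Omega)\,\sigma_L(x)^{2d}|f_0(x)|^2\ll\sum_i\int\sigma_L^{2d}|\cR(u_i)f_0|^2\,dx .
\]
Now use (b), and apply the result to the derivatives of $f_0$.
\end{proof}

\section{Whittaker functions}\label{sec:Whitt}

In Iwasawa coordinates $g=utk$ the measure on $U\bs G$ is $\delta_B^{-1}(t)\,dt\,dk$, and $\sigma_U(g)\asymp\sigma(t)$. Hence Lemma \ref{Sobolev} applies to $U\bs G$ and to $U\bs\bG$ with $\Xi_U(utk):=\delta_B^{1/2}(t)$. We also use the gauges
\[
\cG_d(utk):=\delta_B^{1/2}(t)\,\sigma(t)^d\prod_{\alpha}(1+|\alpha(t)|)^{-r}
\]
on $G$, where $\alpha$ runs over the simple roots. Right translation by a compact set changes $\cG_d$ by a bounded factor. For diagonal $t\in G_{k-1}$, viewed in $G_k$ as $\diag(t,1)$, one has
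\begin{equation}\label{det}
\delta_{B_k}(t)=\delta_{B_{k-1}}(t)|\det t|,\qquad \det t=\prod_{i=1}^{k-1}\alpha_i(t)^i .
\end{equation}
Put $\cP:=\cP_r\times\cP_n$. Since $U_k\bs\cP_k=U_{k-1}\bs G_{k-1}$, it follows that
\begin{equation}\label{mira}
\int_{U\bs\cP}\Xi_U(p)\,\cG_d(p)\,d_rp<\infty\quad\text{for all }d .
\end{equation}

\subsection{Results from the literature}

Let $Q=MN_Q$ be a standard parabolic subgroup of $G$, and let $\tau$ be a square-integrable representation of $M$, realized in its Whittaker model. Let $\Lambda_M$ be the group of unitary unramified characters $e^{\langle\lambda,H_Q(\cdot)\rangle}$ of $M$. It is a real vector space or a compact torus, and $\cS(\Lambda_M)$ denotes its Schwartz space; in the compact case we put $|\lambda|:=0$. The induced representations $I(\tau_\lambda)$, $\lambda\in\Lambda_M$, are irreducible and generic, and they exhaust $\Tp(G)$. We fix one pair $(M,\tau)$ for each inertial orbit. Only finitely many orbits contain a given $K$-type. On each orbit, $d\mu$ is the image of a measure $d\mu(\lambda)$ whose density is continuous, of polynomial growth, and positive on a dense set \cite{HC,Waldspurger}.

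For $\varphi\in I(\tau)$ let $\varphi_\lambda\in I(\tau_\lambda)$ be the vector with the same restriction to $K$. Let $Qw_Q^{-1}N'$ be the open Bruhat cell, where $N'\leq U$ is the unipotent radical of the standard parabolic subgroup conjugate to the opposite of $Q$. The Jacquet integral
\[
W_{\varphi_\lambda}(g):=\int_{N'}\varphi_\lambda(w_Q^{-1}ug)(1)\,\bar\theta(u)\,du
\]
is defined for all $\lambda$ by holomorphic continuation \cite[Theorem 15.4.1]{Wallach:RGII}, \cite[Proposition 3.1]{Shahidi}. We give $\cW(\pi)$ the inner product $(W,W'):=\int_{U\bs\cP}W\bar{W'}\,d_rp$, which is $G$-invariant \cite{Bernstein:P,Baruch}.

Let $\cC_d(G)$ be the space of functions on $G$, smooth on both sides, all of whose two-sided derivatives are $O(\Xi_G\sigma^d)$. Put $\cC(G):=\bigcap_d\cC_d(G)$ and $\cC^w(G):=\bigcup_d\cC_d(G)$. The space $\cC^w(U\bs G\times U\bs G,\bar\theta\otimes\theta)$ is defined in the same way using $\Xi_U$, $\sigma_U$ and right derivatives.

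\begin{thm}\label{known}
For suitable normalizations of the measures and of the inner product on $\tau$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item\label{k:iso} \cite[Proposition A.2]{FLO} The map $\varphi_\lambda\mapsto W_{\varphi_\lambda}$ is an isometry for every $\lambda\in\Lambda_M$.
\item\label{k:reg} \cite[Lemma 2.14.1 and the end of \S2.14]{BP:GLn} The integral
\[
\Wh(\beta)(g_1,g_2):=\int_U\beta(g_1^{-1}ug_2)\bar\theta(u)\,du,\qquad\beta\in\cC(G),
\]
extends to a continuous map $\cC^w(G)\to\cC^w(U\bs G\times U\bs G,\bar\theta\otimes\theta)$. For tempered $\pi$ and $W,W'\in\cW(\pi)$, it sends the matrix coefficient $(\cR(\cdot)W,W')$ to $\bar{W'}\otimes W$.
\item\label{k:inv} \cite[Proposition 2.14.2]{BP:GLn} For $K$-finite $w\in C_c^\infty(U\bs G,\theta)$ one has
\[
w(g)=\int_{\Tp(G)}\hat w(\pi)(g)\,d\mu(\pi),\qquad\text{where}\quad\hat w(\pi):=\sum_W\langle w,W\rangle W
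\]
and $W$ runs over an orthonormal basis of $\cW(\pi)$ adapted to the $K$-types.
\item\label{k:wave} \cite[\S26]{HC}, \cite[\S VI.3]{Waldspurger} For $K$-finite $\varphi\in I(\tau)$, the wave packet map
\[
a\longmapsto\beta_a:=\int_{\Lambda_M}a(\lambda)\,(\cR(\cdot)\varphi_\lambda,\varphi_\lambda)\,d\mu(\lambda)
\]
is continuous from $\cS(\Lambda_M)$ to $\cC(G)$. \qed
\end{enumerate}
\end{thm}

\subsection{The Whittaker Plancherel theorem}

\begin{lem}\label{tempered}
Let $\varphi\in I(\tau)$ be $K$-finite, and let $D$ be a constant coefficient differential operator on $\Lambda_M$. Then $|DW_{\varphi_\lambda}|\ll(1+|\lambda|)^d\,\cG_d$ for some $d$.
\end{lem}

\begin{proof}
Choose $\phi\in C_c^\infty(N')\otimes\tau$ with $\int\phi(u)(1)\bar\theta(u)\,du=1$. Let $\phi^\lambda\in I(\tau_\lambda)$ be the vector supported in the open cell with $\phi^\lambda(w_Q^{-1}u)=\phi(u)$. Its Jacquet integral takes the value $1$ at the identity. By Theorem \ref{known}\ref{k:iso} and \ref{k:reg},
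\[
W_{\varphi_\lambda}(g)=\Wh(\gamma_\lambda)(1,g),\qquad\gamma_\lambda(g):=\int_K\big(\varphi_\lambda(kg),\phi^\lambda(k)\big)\,dk .
\]
The last integrand depends on $\lambda$ only through a factor $e^{\langle\lambda,H_Q(kg)+h(k)\rangle}$, where $h$ is bounded and $H_Q(kg)\ll\sigma(g)$. As $\tau$ is tempered, Proposition \ref{Xi}\ref{Xi:ind} gives $D\gamma_\lambda\ll\Xi_G\,\sigma^{\deg D}$. If $F$ is non-Archimedean, $\gamma_\lambda$ is smooth uniformly in $\lambda$. If $F$ is Archimedean, derivatives in $g$ replace $\varphi_\lambda$ and $\phi^\lambda$ by combinations of vectors of the same kind, with coefficients polynomial in $\lambda$. Thus every seminorm of $D\gamma_\lambda$ in $\cC_{\deg D}(G)$ has polynomial growth, and $\lambda\mapsto\gamma_\lambda$ is a smooth map to $\cC^w(G)$. A continuous map from a Fr\'echet space to an LF-space factors through one of its steps. Hence Theorem \ref{known}\ref{k:reg} gives, for each $u\in U(\mathfrak g)$ and some $d$,
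\[
\cR(u)DW_{\varphi_\lambda}\ll(1+|\lambda|)^d\,\Xi_U\,\sigma_U^d .
\]

The remaining factors of $\cG_d$ arise in the usual way. By $K$-finiteness we may evaluate at a diagonal $t$. For $x$ in the root group of a simple root $\alpha$, the function $W=DW_{\varphi_\lambda}$ satisfies $W(tx)=\theta(txt^{-1})W(t)$. If $F$ is non-Archimedean, this forces $W(t)=0$ for large $|\alpha(t)|$. If $F$ is Archimedean, differentiating in $x$ bounds $W(t)$ times any monomial in the $|\alpha(t)|$ by right derivatives of $W$.
\end{proof}

Let $\mathcal B_\tau(\fF)$ be an orthonormal basis of $I(\tau)_\fF$. Let $\cC(\Tp(G),\cW)_\fF$ be the space of sections $\pi\mapsto T(\pi)\in\cW(\pi)_\fF$ such that on each inertial orbit
\[
T(I(\tau_\lambda))=\sum_{\varphi\in\mathcal B_\tau(\fF)}T_\varphi(\lambda)W_{\varphi_\lambda}\quad\text{with}\quad T_\varphi\in\cS(\Lambda_M).
\]
It is topologized by the finitely many coefficients $T_\varphi$. We define $\cC(\Tp(\bG),\cW)_\fF$ in the same way, using the functions $W_{\varphi_\lambda}\otimes\chi$ on $\bG$ and coefficients in $\cS(\Lambda_M\times\Tp(F^\times))$. For non-Archimedean $F$ this last space consists of the $C^\infty$ functions supported on finitely many components. For Archimedean $F$ it consists of the $C^\infty$ functions whose derivatives decrease rapidly in all parameters, including the discrete parameter of $\chi$.

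\begin{thm}\label{thm:Whitt}
Let $\Gamma$ be $G$ or $\bG$. The map $w\mapsto\hat w$ is a topological isomorphism $\cC(U\bs\Gamma,\theta)_\fF\to\cC(\Tp(\Gamma),\cW)_\fF$, with inverse $T\mapsto\check T:=\int T\,d\mu$.
\end{thm}

\begin{proof}
Let $\Gamma=G$. By Lemma \ref{tempered}, each derivative of $\hat w_\varphi(\lambda)=\langle w,W_{\varphi_\lambda}\rangle$ is bounded by a seminorm of $w$ times a power of $1+|\lambda|$ that does not depend on $w$. If $F$ is Archimedean, a suitable polynomial in the Casimir element multiplies $\hat w_\varphi$ by $1+|\lambda|^2$. Hence $w\mapsto\hat w$ is well defined and continuous.

Next we show that $T\mapsto\check T$ is continuous. Proposition \ref{Xi}\ref{Xi:desc} with $Q=B$ gives, for each $d\geq0$, a continuous seminorm $\nu_d$ on $\cC(G)$ with
\begin{equation}\label{Whbound}
|\Wh(\beta)(p,g)|\leq\nu_d(\beta)\,(\Xi_U\sigma_U^{d})(p)\,(\Xi_U\sigma_U^{-d})(g).
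\end{equation}
Fix $\varphi\in\mathcal B_\tau(\fF)$ and $a\in\cS(\Lambda_M)$, and put $a_p(\lambda):=a(\lambda)W_{\varphi_\lambda}(p)$ for $p\in\cP$. By Theorem \ref{known}\ref{k:reg},
\[
\Wh(\beta_{a_p})(p,g)=\int a(\lambda)\,|W_{\varphi_\lambda}(p)|^2\,W_{\varphi_\lambda}(g)\,d\mu(\lambda).
\]
Since $W_{\varphi_\lambda}$ is a unit vector, it follows that
\[
\int a(\lambda)W_{\varphi_\lambda}(g)\,d\mu(\lambda)=\int_{U\bs\cP}\Wh(\beta_{a_p})(p,g)\,d_rp .
\]
By Theorem \ref{known}\ref{k:wave} and Lemma \ref{tempered}, $\nu_d(\beta_{a_p})\leq\nu'(a)\cG_{d'}(p)$ for some $d'$ and some Schwartz seminorm $\nu'$. So by \eqref{Whbound} and \eqref{mira} the right side is $O\big(\nu'(a)(\Xi_U\sigma_U^{-d})(g)\big)$. Derivatives in $g$ fall on $\beta_{a_p}$ and are bounded in the same way. This proves continuity.

By Theorem \ref{known}\ref{k:inv} and the density of compactly supported functions, $T\mapsto\check T$ is a left inverse of $w\mapsto\hat w$. It remains to see that it is injective. The sections $\hat w$, for $K$-finite $w\in C_c^\infty(U\bs G,\theta)$, span a subspace of $\int^\oplus\pi\,d\mu(\pi)$ that is stable under the bi-$K$-finite functions in $C_c^\infty(G)$. Its closure is therefore $G$-stable. As $G$ is of type I and the integral is multiplicity free, this closure is the direct integral over a measurable subset of $\Tp(G)$ \cite[\S8.6]{Dixmier}. The subset is conull, because every $\pi$ has a neighborhood on which some $\hat w$ does not vanish. Now $\langle w,\check T\rangle=\int(\hat w(\pi),T(\pi))\,d\mu(\pi)$. So if $\check T=0$, then $T$ vanishes almost everywhere, and hence everywhere.

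Finally, $\cC(U\bs\bG,\theta)_\fF$ is the space of smooth functions $F^\times\to\cC(U\bs G,\theta)_\fF$ whose invariant derivatives are $O(\sigma(c)^{-d})$ for all $d$. The group $F^\times$ is the product of a compact group with $\RR$ or $\ZZ$. So the case $\Gamma=\bG$ follows by composing with the Mellin transform in $c$.
\end{proof}

\section{The Harish-Chandra space of $(X,\cH)$}\label{sec:X}

The group $\bG$ is transitive on $X$, and the stabilizer of $x_0:=(I_r,e_n)$ is
\[
H:=\left\{\left(\begin{psmatrix}I_n&z\\&I_2\end{psmatrix}\diag(p,1,c^{-1}),\,p,\,c\right):z\in M_{n,2}(F),\ p\in\cP_n,\ c\in F^\times\right\}.
\]
We also write $\theta$ for the character $\psi(z_{n,1})$ of $H$; it agrees with the earlier $\theta$ on $U\cap H$. The character $\eta(g,g',c):=|\det g'|^{3/2}|c|^{n/2}$ restricts to $\delta_H^{1/2}$. Hence
\[
f^\sharp(g,g',c):=\eta(g,g',c)\,\bar{f\big(\diag(g',1,c^{-1})^{-1}g,\ e_ng'\big)}
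\]
defines a conjugate linear isometry of $L^2(X,\cH)$ onto $L^2(H\bs\bG,\theta)$.

We recall the definitions of \cite[\S5.2]{GGH}. Every point of $X$ has the form
\begin{equation}\label{coord}
x=\big(z_1\diag(z_2k'^{-1}p,\,b)k,\ z_3e_nk'\big),\qquad p=\begin{psmatrix}g&y\\&1\end{psmatrix}\in\cP_n,\quad b=\begin{psmatrix}1&y'\\&c^{-1}\end{psmatrix},
\end{equation}
with $z_1,z_2,z_3,c\in F^\times$, $y'\in F$ and $(k,k')\in K$. Put
\begin{gather*}
\Delta:=|z_2|^n|z_3|^{-n/2}|c|^{n/2}|\det g|,\qquad
\Xi_\cP(p):=|\det g|^{1/4}\,\Xi_{G_{n-1}}(g)^{1/2}\,\Xi_{G_n}(p)^{1/2},\\
\Xi_X(x):=\Delta\,\Xi_\cP(p)\max(1,|y'|)^{-1/2},\qquad\sigma_X(x):=\sigma(z_1,z_2p,b,z_3).
\end{gather*}
The \textbf{Harish-Chandra space} $\cC(X,\cH)$ consists of the sections $f$ that are smooth under the action \eqref{action} of $\bG$ and for which all the seminorms $\sup\Xi_X^{-1}\sigma_X^d|\cR(u)f|$ are finite.

By the Iwasawa decomposition, $dx$ is, up to a constant, the image of
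\begin{equation}\label{dx}
\Delta^{-2}\,d^\times z_1\,d^\times z_2\,d^\times z_3\,d_\ell p\,d^\times c\,dy'\,dk\,dk',\qquad d_\ell p=|\det g|^{-1}dg\,dy .
\end{equation}

\begin{lem}\label{volume}
There is a compact set $\omega\subset\cP_n$ such that $\omega p\omega$ has $d_\ell p$-volume $\gg\Xi_\cP(p)^{-2}$ for all $p\in\cP_n$.
\end{lem}

\begin{proof}
Put $m:=n-1$, which we may assume positive, and write $p=(g,y)$. By the Cartan decomposition we may take $g=\diag(t_1,\dots,t_m)$ with $|t_1|\geq\dots\geq|t_m|$. Put
\[
s_k:=\max\Big(1,\ |t_k|,\ \max_j|y_j|\min(1,|t_k/t_j|)\Big),\qquad1\leq k\leq m .
\]
Fix a small $\epsilon>0$. A vector whose $k$th entry has absolute value at most $\epsilon s_k$ for each $k$ can be written as $v+gv'+Yy$, where all entries of $v$, $v'$, $Y$ and $g^{-1}Yg$ have absolute value at most $\epsilon$. Moreover
\[
(g,\ y+v+gv'+Yy)=(1+Y,v)\,(g,y)\,(1+g^{-1}Yg,0)^{-1}\,(1,v').
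\]
So bounded translations on the two sides move $y$ through a box of volume $\gg s_1\cdots s_m$ while fixing $g$. Further bounded translations by $G_m$ move $g$ through a set of volume $\gg\rho(g)^2$, by the integration formula for the Cartan decomposition. They change the volume of the box by a bounded factor. For a suitable $\omega$ we obtain
\begin{equation}\label{box}
\vol(\omega p\omega)\gg|\det g|^{-1}\rho(g)^2\,s_1\cdots s_m .
\end{equation}

Write $|{\wedge^k h}|$ for the largest absolute value of a $k\times k$ minor of $h$. For $h\in G_l$ one has $\rho(h)\asymp|\det h|^{-(l-1)/2}\prod_{k<l}|{\wedge^kh}|$, as one checks on diagonal matrices. Therefore
\[
|\det g|^{1/2}\frac{\rho(p)}{\rho(g)}\asymp\prod_{k=1}^m\frac{|{\wedge^kp}|}{|t_1\cdots t_{k-1}|}.
\]
Put $t_I:=\prod_{i\in I}t_i$. Up to sign, a nonzero $k\times k$ minor of $p$ is either $t_I$ with $\#I\in\{k-1,k\}$, or $t_Iy_j$ with $\#I=k-1$ and $j\notin I$. In the second case $|t_I|\leq|t_1\cdots t_{k-1}|\min(1,|t_k/t_j|)$. Hence the $k$th factor on the right is at most $s_k$. Now \eqref{box} and Proposition \ref{Xi}\ref{Xi:low} give
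\[
\vol(\omega p\omega)\gg|\det g|^{-1/2}\rho(g)\rho(p)\gg\Xi_\cP(p)^{-2}.\qedhere
\]
\end{proof}

\begin{prop}\label{compare}
The map $f\mapsto f^\sharp$ is a homeomorphism of $\cC(X,\cH)$ onto $\cC(H\bs\bG,\theta)$.
\end{prop}

\begin{proof}
The point \eqref{coord} equals $x_0\cdot\big(z_1\diag(z_2z_3p,b)k,\,z_3k',\,1\big)$, so $\sigma_H\ll\sigma_X$. Conversely, the coordinates of $x_0\cdot\gamma$ come from Iwasawa decompositions of matrices of log norm $O(\sigma(\gamma))$. Thus $\sigma_X\asymp\sigma_H$. It remains to check the hypotheses of Lemma \ref{Sobolev} for $\Xi_X$.

For (a) we compute as in \cite[Lemma 5.1]{GGH}. In $\Xi_X^2\,dx$ the factor $\Delta$ cancels. A large power of $\sigma_X^{-1}$ makes the integrals over $z_1,z_2,z_3,c,y'$ converge. The substitution $y\mapsto gy$ and Proposition \ref{Xi}\ref{Xi:desc} and \ref{Xi:L2} give
\[
\int_{\cP_n}\Xi_\cP^2\,\sigma^{-d'}d_\ell p\ll\int_{G_{n-1}}\Xi_{G_{n-1}}^2\sigma^{-d}\,dg<\infty
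\]
for suitable $d$ and $d'$.

For (b), note that $K$ moves the coordinates $(k,k')$ freely. When $(k,k')=1$, consider the element
\[
\big(z_1'\diag(z_2'z_3'p_2,b'),\ z_3'p_1^{-1},\ c'\big)\in\bG,\qquad p_1,p_2\in\cP_n,\quad b'=\begin{psmatrix}1&*\\&*\end{psmatrix}.
\]
It replaces $(z_i,p,b)$ by $(z_iz_i',\ p_1pp_2,\ \diag(1,c')bb')$. So a fixed compact subset of $\bG$ moves $z_1,z_2,z_3,c$ through sets of multiplicative volume $\gg1$, moves $y'$ through a set of volume $\gg\max(1,|y'|)$, and moves $p$ through $\omega p\omega$, all independently. These moves change $\Delta$ by a bounded factor. Now (b) follows from \eqref{dx} and Lemma \ref{volume}.
\end{proof}

\section{Unfolding}\label{sec:unfold}

\subsection{A partial Fourier transform}

Let $S=(G_m\ltimes V)\ltimes A$ be an algebraic subgroup of $\bG$, where $V=F^m$ is the space of column vectors with the standard action of $G_m$. Let $\theta$ be a unitary character of $A$ that is fixed by $S$. Put
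\[
L^+:=G_m\ltimes A,\qquad L^-:=(\cP_m\ltimes V)\ltimes A .
\]
Extend $\theta$ to $L^+$ and to $L^-$, trivially on $G_m$ and $\cP_m$, and by $v\mapsto\psi(e_mv)$ on $V$.

\begin{prop}\label{step}
The integral $f\mapsto\int_Vf(v\,\cdot)\bar\theta(v)\,dv$, interpreted as an $L^2$-Fourier transform, is a unitary $\bG$-isomorphism $L^2(L^+\bs\bG,\theta)\to L^2(L^-\bs\bG,\theta)$. It restricts to a topological isomorphism
\[
\cC(L^+\bs\bG,\theta)\overset{\sim}{\lto}\cC(L^-\bs\bG,\theta).
\]
\end{prop}

\begin{proof}
The first assertion is the unfolding of \cite[\S9.5]{SV}, and we recall the argument. For $f\in L^2(L^+\bs\bG,\theta)$, $w\in L^2(L^-\bs\bG,\theta)$ and $g\in\bG$ put
\[
f_g(v):=f(vg),\qquad w^g(e_mh):=\delta_S(h)^{-1/2}|\det h|^{-1/2}w(hg)\qquad(v\in V,\ h\in G_m).
\]
View $\det$ as a character of $S$ through $G_m$. Then $\delta_{L^\pm}=\delta_S|\det|^{\mp1}$, so $w^g$ is a well-defined function of the nonzero row vector $\xi=e_mh$. With suitable normalizations, integration in stages gives
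\[
\norm f_2^2=\oint_{S\bs\bG}\norm{f_g}_2^2,\qquad\norm w_2^2=\oint_{S\bs\bG}\norm{w^g}_2^2 .
\]
Let $\hat{f_g}(\xi):=\int f_g(v)\bar\psi(\xi v)\,dv$, with $dv$ self-dual. Let $\phi$ be either $\hat{f_g}$ or $w^g$. Multiplying $g$ on the left by $a\in A$, $v\in V$ or $h\in G_m$ turns $\phi(\xi)$ into
\[
\delta_S^{1/2}(a)\theta(a)\phi(\xi),\qquad\psi(\xi v)\phi(\xi),\qquad\delta_S^{1/2}(h)|\det h|^{1/2}\phi(\xi h),
\]
respectively. So the two spaces are induced from the same representation of $S$, and the rule $w^g=\hat{f_g}$ defines the unitary isomorphism. In particular it matches smooth vectors and commutes with $U(\mathfrak g)$.

Now let $f$ and $w$ be smooth vectors that correspond. Put $f_*:=|f|+\sum_i|\cR(Y_i)f|$ for a basis $(Y_i)$ of $\mathfrak g$, the sum being empty if $F$ is non-Archimedean. Let $E(f,t)$ be the $L^2$-norm of the restriction of $f$ to $\{\norm{\cdot}_{L^+}>t\}$. Define $w_*$ and $E(w,t)$ similarly, using $L^-$. We claim that there is a $C>0$ such that for all $t\geq2$
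\begin{equation}\label{tails}
E(w,t^C)\ll E(f,t)+t^{-1}\norm{f_*}_2,\qquad E(f,t^C)\ll E(w,t)+t^{-1}\norm{w_*}_2 .
\end{equation}
This suffices. Indeed, summing over the shells $j\leq\sigma_{L^+}<j+1$ shows that the seminorms $\norm{\sigma_{L^+}^df}_2$ define the same topology as the seminorms $\norm f_2+\sup_{t\geq2}(\log t)^dE(f,t)$, and likewise for $w$. So the proposition follows on applying \eqref{tails} to $\cR(u)f$ and $\cR(u)w$.

We prove \eqref{tails} on almost every fiber over $S\bs\bG$, and then integrate the squares. If $\norm g_S>t$, then $\norm{\cdot}_{L^\pm}>t$ on all of $Sg$, and the equality $\norm{f_g}_2=\norm{w^g}_2$ is enough. Otherwise choose the representative $g$ with $\norm g\leq t$. Put $s:=t^{C_0}$. If the constants $C_0$ and then $C$ are large enough, the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $\norm v>s$ then $\norm{vg}_{L^+}>t$. If $\norm{e_mh}<s^{-1}$ then $\norm{hg}_{L^-}>t$.
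\item If $\norm v\leq s^3$ then $\norm{vg}_{L^+}\leq t^C$. If $s^{-3}\leq\norm{e_mh}\leq s^3$ then $\norm{hg}_{L^-}\leq t^C$.
\item For Archimedean $F$,
\[
\norm{\nabla f_g(v)}\leq s\,(f_*)_g(v),\qquad\norm\xi\,\norm{\nabla w^g(\xi)}\leq s\,(w_*)^g(\xi).
\]
For non-Archimedean $F$, the function $f_g$ is constant on balls of radius $s^{-1}$, and $w^g$ is constant on the ball of radius $s^{-1}\norm\xi$ about $\xi$.
\end{enumerate}
For (i), suppose $\norm{lvg}\leq t$ with $l\in L^+$. Then $\norm{lv}\leq t^2$, and $v$ is a regular function of $lv\in S$, so $\norm v\leq t^{O(1)}$. Similarly, if $\norm{lhg}\leq t$ with $l\in L^-$, then the image $h'$ of $lh$ in $G_m$ has norm $t^{O(1)}$, and $\norm{e_mh}=\norm{e_mh'}\geq\norm{h'}^{-1}$. Statement (ii) follows from submultiplicativity and $G_m=\cP_mF^\times K_m$. For (iii), right translation of $v$ or $h$ by $\gamma$ amounts to right translation of $vg$ or $hg$ by $g^{-1}\gamma g$, and $\mathrm{Ad}(g)^{-1}$ has norm $O(t^2)$. For $w^g$ we also use that $\xi+\xi'=\xi(1+Y)$ for some $Y$ of operator norm $\norm{\xi'}/\norm\xi$.

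By (i) and (ii), the claim on this fiber follows from three estimates on $F^m$:
\begin{align}
\norm{w^g}_{L^2(\norm\xi>s^3)}&\ll s^{-1}\norm{(f_*)_g}_2,\label{e1}\\
\norm{w^g}_{L^2(\norm\xi<s^{-3})}&\ll\norm{f_g}_{L^2(\norm v>s)}+s^{-1}\norm{f_g}_2,\label{e2}\\
\norm{f_g}_{L^2(\norm v>s^3)}&\ll\norm{w^g}_{L^2(\norm\xi<s^{-1})}+s^{-1}\norm{(w_*)^g}_2.\label{e3}
\end{align}
For Archimedean $F$, the left side of \eqref{e1} is $O(s^{-3}\norm{\nabla f_g}_2)$, and we use (iii). For non-Archimedean $F$ it vanishes by (iii).

For \eqref{e2}, cut $f_g$ at $\norm v=s$. The outer piece contributes the first term, by unitarity. By the Cauchy--Schwarz inequality, the Fourier transform of the inner piece is bounded by $\vol(\norm v\leq s)^{1/2}\norm{f_g}_2$. Since $\vol(\norm v\leq s)\,\vol(\norm\xi<s^{-3})\ll s^{-2}$, it contributes the second term.

For \eqref{e3}, write $w^g=(1-\kappa)w^g+\kappa w^g$, where $0\leq\kappa\leq1$ and $\kappa=1$ on $\norm\xi\geq s^{-1}$. The first piece contributes the first term. If $F$ is Archimedean, take $\kappa$ smooth, vanishing on $\norm\xi\leq s^{-1}/2$, with $\nabla\kappa\ll s$. Then $\norm{\nabla(\kappa w^g)}_2\ll s^2\norm{(w_*)^g}_2$ by (iii). If $F$ is non-Archimedean, take $\kappa$ to be the characteristic function of $\norm\xi\geq s^{-1}$. Then $\kappa w^g$ is constant on balls of radius $s^{-2}$. In both cases the argument for \eqref{e1} bounds the contribution of $\kappa w^g$ by the second term.
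\end{proof}

\subsection{From $X$ to the Whittaker model}

\begin{thm}\label{thm:unfold}
There is a unitary $\bG$-isomorphism $\cU:L^2(H\bs\bG,\theta)\to L^2(U\bs\bG,\theta)$ that restricts to a topological isomorphism $\cC(H\bs\bG,\theta)\to\cC(U\bs\bG,\theta)$. For $f\in C_c^\infty(H\bs\bG,\theta)$,
\begin{equation}\label{Uf}
\cU f(g)=\int_{(U\cap H)\bs U}f(ug)\bar\theta(u)\,du .
\end{equation}
\end{thm}

\begin{proof}
For $k\leq n$ embed $G_k$ in $\bG$ by $h\mapsto(\diag(h,I_{r-k}),\diag(h,I_{n-k}),1)$. Let $U^{(k)}$ be the group of $(u,u')\in U$ such that $u$ and $u'$ agree with the identity matrix in their first $k$ columns. Put
\[
H_{n+1}:=H,\qquad H_k:=\cP_k\ltimes U^{(k)}\quad(1\leq k\leq n),
\]
and extend $\theta|_{U^{(k)}}$ to $H_k$ trivially on $\cP_k$. Thus $H_1=U$. Each pair $(H_{k+1},H_k)$ is a pair $(L^+,L^-)$ as above, with the following data.
\begin{itemize}
\item For $k=n$, take $m=1$, with $c\in G_1$ embedded instead as $(\diag(I_{r-1},c^{-1}),I_n,c)$. Let $V=V_n<U_r$ be the root group of the entry $(r-1,r)$, and let $A=\cP_n\ltimes N$.
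\item For $k<n$, take $m=k$. Let $V=V_k<U_r$ consist of the matrices that differ from the identity only in column $k+1$, and let
\[
A=\{(u,u')\in U^{(k)}:u_{i,k+1}=u'_{i,k+1}\text{ for }i\leq k\}.
\]
On $A$ the entries $(k,k+1)$ cancel in $\theta$, so $\theta|_A$ is fixed by $G_k$.
\end{itemize}
Let $\cU$ be the composite of the $n$ isomorphisms given by Proposition \ref{step}. The product $V_n\cdots V_1=\diag(U_n,U_2)<U_r$ is a set of representatives for $(U\cap H)\bs U$, and it maps properly to $X$. So for compactly supported $f$ each integrand has compact support, and the integrals combine to give \eqref{Uf}.
\end{proof}

\section{Local zeta integrals}\label{sec:zeta}

Call a continuous function $\Phi$ on $\bG$ \textbf{gauged} if it transforms on the left under $(U,\theta)$ and $|\Phi(g,c)|\ll\cG_d(g)$ on $G\times F^\times$ for some $d$. By Lemma \ref{tempered}, $W\otimes\chi$ is gauged if $\pi\otimes\chi$ is tempered and $W\in\cW(\pi)$ is $K$-finite. Put
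\[
J\Phi(g):=\int_{(U\cap H)\bs H}\Phi(hg)\,\bar\theta(h)\,\delta_H^{-1/2}(h)\,d_rh .
\]
Since $(U\cap H)\bs H=U_n\bs\cP_n\times F^\times$, the definition \eqref{zeta} says exactly that
\begin{equation}\label{ZJ}
\big(\bar{Z(W,\chi)}\big)^\sharp=J(W\otimes\chi),\qquad\bar{Z(f,W,\chi)}=\langle f^\sharp,J(W\otimes\chi)\rangle .
\end{equation}

\begin{lem}\label{adj}
If $\Phi$ is gauged, then $J\Phi$ converges absolutely and is continuous. For $f\in C_c^\infty(H\bs\bG,\theta)$ one has $\langle f,J\Phi\rangle=\langle\cU f,\Phi\rangle$.
\end{lem}

\begin{proof}
We argue as in \cite[Lemma 6.10]{GGH}. By the Iwasawa decomposition of $G_{n-1}$ and \eqref{det}, the integral is dominated, locally uniformly in $g$, by
\[
\int|c\det t|^{1/2}\,\sigma(t,c)^d\,(1+|c|)^{-r}\prod_{i=1}^{n-1}(1+|\alpha_i(t)|)^{-r}\,dt\,d^\times c<\infty,
\]
where $t$ runs over the diagonal torus of $G_{n-1}$. By \eqref{Uf} and Fubini's theorem, both pairings equal $\int_{(U\cap H)\bs\bG}f\bar\Phi$ when the measures are compatible.
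\end{proof}

\begin{lem}\label{adj2}
Let $\Phi=W\otimes\chi$, where $\pi\otimes\chi$ is tempered and $W\in\cW(\pi)$ is $K$-finite. For all $f\in\cC(H\bs\bG,\theta)$ the integral $\langle f,J\Phi\rangle$ converges absolutely and equals $\langle\cU f,\Phi\rangle$. Moreover, $J\Phi=0$ only if $W=0$.
\end{lem}

\begin{proof}
By admissibility there is a $\phi\in C_c^\infty(\bG)$ with $\cR(\phi)\Phi=\Phi$. Let $\mathcal L$ be the Fr\'echet space of $f\in L^2(H\bs\bG,\theta)$ with $\norm{\sigma_H^df}_2<\infty$ for all $d$. The convolution operator $\cR(\phi)^*$ maps $\mathcal L$ continuously to $\cC(H\bs\bG,\theta)$, and $\sigma_U^{-d}\Phi$ is square integrable for large $d$. So by Theorem \ref{thm:unfold},
\[
f\longmapsto\langle\cU\cR(\phi)^*f,\Phi\rangle
\]
is a continuous functional on $\mathcal L$. It is therefore $\langle\cdot,\Phi'\rangle$ for a function $\Phi'$ such that $\sigma_H^{-d}\Phi'$ is square integrable for some $d$. On $\cC(H\bs\bG,\theta)$ the functional equals $\langle\cU f,\cR(\phi)\Phi\rangle=\langle\cU f,\Phi\rangle$. Lemma \ref{adj} then shows that $\Phi'=J\Phi$, which proves the first assertion. The second follows because $\cU$ maps onto $\cC(U\bs\bG,\theta)$.
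\end{proof}

\section{The matrical Plancherel theorem for $(X,\cH)$}\label{sec:main}

\subsection{The isomorphism}

Let $\fF^\vee$ be the set of contragredients of the types in $\fF$. As in \cite[\S8]{GGH}, $\cC(\Tp(\bG),\cZ)_\fF$ is the space of sections $T$ of $\cZ$ such that on each inertial orbit
\[
T(I(\tau_\lambda)\otimes\chi)=\sum_{\varphi\in\mathcal B_\tau(\fF^\vee)}T_\varphi(\lambda,\chi)\,\bar{Z(W_{\varphi_\lambda},\chi)}\quad\text{with}\quad T_\varphi\in\cS(\Lambda_M\times\Tp(F^\times)).
\]
The coefficients are unique by Lemma \ref{adj2}, and they define the topology. Like $W_{\varphi_\lambda}$, they are functions of the parameter $\lambda$, whereas $T$ depends only on the class of the representation.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{compare} and Theorems \ref{thm:unfold} and \ref{thm:Whitt}, the maps
\[
f\longmapsto w:=\cU f^\sharp\longmapsto\hat w
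\]
compose to a conjugate linear homeomorphism $\cC(X,\cH)_\fF\to\cC(\Tp(\bG),\cW)_{\fF^\vee}$. By \eqref{ZJ} and Lemma \ref{adj2}, the rule $W\otimes\chi\mapsto\bar{Z(W,\chi)}$ is bijective on the $K$-finite vectors of each fiber. On sections it conjugates the coefficients, so it is a conjugate linear homeomorphism $\cC(\Tp(\bG),\cW)_{\fF^\vee}\to\cC(\Tp(\bG),\cZ)_\fF$. The same two results give
\begin{equation}\label{coeff}
Z(f,W,\chi)=\bar{\langle w,W\otimes\chi\rangle},
\end{equation}
so the composite of the two homeomorphisms is $\HP$.

For the inverse, Theorem \ref{thm:Whitt} gives $w=\int\hat w(\Pi)\,d\mu(\Pi)$, and Lemma \ref{tempered} gives $\int|\hat w(\Pi)|\,d\mu(\Pi)\ll\cG_d$ for some $d$. In particular $w$ is gauged. Lemma \ref{adj} and the unitarity of $\cU$ imply that $Jw=\cU^{-1}w=f^\sharp$. By Fubini's theorem,
\[
f^\sharp=\int J\big(\hat w(\Pi)\big)\,d\mu(\Pi)=\int\HP(f)(\Pi)^\sharp\,d\mu(\Pi).\qedhere
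\]
\end{proof}

\subsection{The additional smoothness condition}\label{ssec:flat}

The group used in \cite[\S5.2]{GGH} is generated by $\bG$ and the unitary operators $\mathsf L_y$ of \eqref{Ly}. So for non-Archimedean $F$, the space $\cC^\flat(X,\cH)$ is the inductive limit, over nonzero ideals $\mathfrak a$ of the ring of integers, of the subspaces of $\cC(X,\cH)$ fixed by $\{\mathsf L_y:y\in\mathfrak a\}$. For Archimedean $F$, the Poincar\'e--Birkhoff--Witt theorem shows that it consists of the $f$ such that all derivatives of $\mathsf L_yf$ at $y=0$ lie in $\cC(X,\cH)$. It is topologized by the seminorms of these derivatives.

For $T\in\cC(\Tp(\bG),\cZ)_\fF$ put $\widetilde T_\varphi(\lambda,c):=\int T_\varphi(\lambda,\chi)\bar\chi(c)\,d\mu(\chi)$. The space $\cC^\flat(\Tp(\bG),\cZ)_\fF$ is defined by the following condition.
\begin{itemize}
\item For non-Archimedean $F$, the functions $\widetilde T_\varphi$ vanish for large $|c|$. The topology is the inductive limit over the bound on $|c|$.
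\item For Archimedean $F$, the Mellin transform of $q(c)\widetilde T_\varphi$ is Schwartz for every polynomial function $q$ on the real vector space $F$. The topology is given by the seminorms of these transforms.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{flat}]
Let $u(y)\in V_n$ have entry $y$ in position $(r-1,r)$. The definitions give $(\mathsf L_yf)^\sharp(g,g',c)=f^\sharp(u(cy)g,g',c)$. Put $w:=\cU f^\sharp$. Integrating over $V_n\cdots V_1$ in \eqref{Uf}, we find that
\[
\cU(\mathsf L_yf)^\sharp(g,g',c)=\psi(cy)\,w(g,g',c).
\]
This holds first for $f$ smooth and compactly supported, and then on all of $L^2(X,\cH)$ by continuity.

If $F$ is non-Archimedean, it follows that $f$ is fixed by $\{\mathsf L_y:y\in\mathfrak a\}$ exactly when $w$ is supported where $\psi(c\mathfrak a)=1$. If $F$ is Archimedean, the infinitesimal generators of the group $\mathsf L_y$ correspond to multiplication by linear functions of $c$. So $f\in\cC^\flat(X,\cH)$ exactly when $q(c)w\in\cC(U\bs\bG,\theta)$ for all $q$. For $T=\HP(f)$, equation \eqref{coeff} gives
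\[
\widetilde T_\varphi(\lambda,c)=\int_{U\bs G}\bar{w(g,c)}\,W_{\varphi_\lambda}(g)\,dg .
\]
By Theorem \ref{thm:Whitt}, the conditions on $w$ and the associated topologies therefore match those imposed on $T$.

Finally, if the spaces are nonzero, choose $0\neq w_0\in\cC(U\bs G,\theta)_{\fF^\vee}$. The function
\[
w(g,c):=w_0(g)\exp\Big(-\sqrt{1+(\log|c|)^2}\Big)
\]
lies in $\cC(U\bs\bG,\theta)_{\fF^\vee}$, and $|c|^2w(g,c)$ is unbounded in $c$ for some $g$. So the corresponding section lies in $\cC(\Tp(\bG),\cZ)_\fF$ and not in $\cC^\flat(\Tp(\bG),\cZ)_\fF$.
\end{proof}

\end{document}
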